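\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}{Construction}

\title{Degreewidth of Tournaments: a Short Proof of NP-Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The degreewidth of a tournament is the least $k$ such that, in some ordering of its vertices, no vertex meets more than $k$ backward arcs. Davot, Isenmann, Roy and Thiebaut [WG 2023] introduced this parameter and proved that deciding whether it is at most a given integer is NP-complete.

We give a short, self-contained proof of their theorem. We first show that each vertex can be given its own bound on its number of backward arcs. We then encode \textsc{Vertex Cover} with one vertex per vertex, one vertex per edge, and two further vertices. The reduction produces linearly many vertices, so it also rules out subexponential algorithms under the Exponential Time Hypothesis.
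\end{abstract}

\section{Introduction}

A tournament is an orientation of a complete graph. It is acyclic exactly when its vertices can be ordered so that no arc points backward, and this suggests several ways of measuring its distance to acyclicity. Minimising the total number of backward arcs is the feedback arc set problem, which is NP-hard on tournaments~\cite{Alon,CTY}. Davot, Isenmann, Roy and Thiebaut~\cite{DIRT} proposed to minimise instead the largest number of backward arcs at one vertex, and called the optimum the \emph{degreewidth}. They proved that the associated decision problem is NP-complete, and gave a $3$-approximation as well as a cubic algorithm for recognising degreewidth one.

Their hardness proof starts from \textsc{Balanced 3-SAT(4)}. It builds a tournament from eight groups of vertices, four of which are large regular tournaments. It then needs the exact degreewidth of regular tournaments, and a seven-step argument, mixing exchanges and degree estimates, that brings an arbitrary ordering into a normal form. We are not aware of another proof for tournaments. Later hardness results concern general digraphs: deciding whether the degreewidth is at most two is NP-complete by work of Keeney and Lokshtanov~\cite{KL} (as reported in~\cite{AOPRS}), and Aboulker, Oijid, Petit, Rocton and Simon~\cite{AOPRS} obtained the same for degreewidth one in oriented graphs.

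In this paper, we reprove the theorem of~\cite{DIRT} by a reduction from \textsc{Vertex Cover}. No regular tournament is involved and no ordering has to be rearranged: a count of paths of length two shows that every feasible ordering already has the intended shape.

Several ingredients have precedents. From~\cite{DIRT} we keep the idea of recording a choice by placing a vertex to the left or to the right of a block of constraint vertices, and the idea of loading these constraint vertices with forced backward arcs. The count of paths (Observation~\ref{obs:paths}) appears in the work of Aboulker, Aubian and Lopes on forest-orderings~\cite[Section~2]{AAL}, and underlies the transfer digraphs of~\cite{AOPRS}. Orderings of general digraphs with a separate bound at each vertex were studied by Borsik and Madarasi~\cite{BM}, who obtain hardness from \textsc{Independent Set} when a single vertex has a prescribed number of left-going arcs. Finally, our edge vertices bound a Hamming distance, as in the \textsc{Closest String} problem~\cite{FL}. The contribution of this paper is the pair of constructions in Section~\ref{sec:main}.

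\medskip
\noindent\textbf{Results and organization of the paper.}
Section~\ref{sec:prelim} contains the notation and the counting observation. In Section~\ref{sec:budgets}, we show that individual bounds on the vertices can be simulated by one common bound. In Section~\ref{sec:complexity}, we use such bounds to encode \textsc{Vertex Cover} and prove NP-completeness (Theorem~\ref{th:main}). The only external result used up to that point is the NP-completeness of \textsc{Vertex Cover}. Section~\ref{sec:eth} derives a lower bound for exact algorithms.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Let $T$ be a tournament and let $\sigma=\langle v_1,\dots,v_n\rangle$ be an ordering of $V(T)$. We write $v_i\prec_\sigma v_j$ when $i<j$. For sets of vertices, $A\prec_\sigma B$ means that $a\prec_\sigma b$ for all $a\in A$ and $b\in B$. An arc $(u,v)$ is \emph{backward} if $v\prec_\sigma u$, and \emph{forward} otherwise. An ordering is \emph{topological} if all arcs are forward. We let $d_\sigma(v)$ be the number of backward arcs that have $v$ as head or tail.

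\begin{definition}[\cite{DIRT}]
Set $\Delta_\sigma(T):=\max_{v\in V(T)}d_\sigma(v)$. The \emph{degreewidth} $\Delta(T)$ is the minimum of $\Delta_\sigma(T)$ over all orderings $\sigma$ of $T$.
\end{definition}

\subsection{Paths of length two}

\begin{observation}\label{obs:paths}
Suppose that $u\prec_\sigma v$ and that $T$ contains $p$ paths of length two from $v$ to $u$. Then each of these paths contains a backward arc, and $d_\sigma(u)+d_\sigma(v)\ge p$.
\end{observation}

\begin{proof}
Forward arcs alone cannot lead from $v$ to the earlier vertex $u$. The $p$ paths are arc-disjoint, and each of their arcs is incident to $u$ or to $v$.
\end{proof}

\section{Hardness of degreewidth}\label{sec:main}

\subsection{Degreewidth with budgets}\label{sec:budgets}

Let $H$ be a tournament of order $k$. A \emph{budget function} for $H$ is a map $b\colon V(H)\to\{0,\dots,k\}$. An ordering $\tau$ of $H$ \emph{respects} $b$ if $d_\tau(v)\le b(v)$ for every $v\in V(H)$. Note that a budget of $k$ imposes no constraint. We simulate the budgets by forcing $k-b(v)$ additional backward arcs at each vertex $v$.

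\begin{construction}\label{con:budget}
Let $H$ be a tournament of order $k$ with a budget function $b$. We extend $H$ to a tournament $T$ as follows.
\begin{itemize}
\item Add an acyclic tournament with topological ordering $\langle r_1,\dots,r_{3k+1}\rangle$.
\item For each $v\in V(H)$ and each $i$, add the arc $(v,r_i)$ if $i\le k-b(v)$, and the arc $(r_i,v)$ otherwise.
\end{itemize}
\end{construction}

\begin{lemma}\label{lem:budget}
In Construction~\ref{con:budget}, we have $\Delta(T)\le k$ if and only if some ordering of $H$ respects $b$.
\end{lemma}

\begin{proof}
Let $\tau$ be an ordering of $H$ that respects $b$, and let $\sigma:=\langle r_1,\dots,r_{3k+1},\tau\rangle$. Every backward arc at $r_i$ comes from $H$, so $d_\sigma(r_i)\le k$. For $v\in V(H)$, we have $d_\sigma(v)=d_\tau(v)+k-b(v)\le k$.

Conversely, suppose that $\Delta_\sigma(T)\le k$, and let $\tau$ be the restriction of $\sigma$ to $V(H)$. Let $v\in V(H)$ and $i\le k-b(v)$. The tournament $T$ contains the $2k+1$ paths $(r_i,r_j,v)$ with $k<j\le 3k+1$, while $d_\sigma(r_i)+d_\sigma(v)\le 2k$. By Observation~\ref{obs:paths}, we must have $r_i\prec_\sigma v$, so the arc $(v,r_i)$ is backward. Thus $v$ meets at least $k-b(v)$ backward arcs outside $H$, which gives $d_\tau(v)\le b(v)$.
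\end{proof}

\subsection{Computational complexity}\label{sec:complexity}

In \textsc{Vertex Cover}, we are given a graph $G$ and an integer $c$, and we ask whether some set of at most $c$ vertices meets every edge. This problem is NP-complete~\cite{Karp}. Let $X$ be the vertex set of $G$ and let $n:=|X|$. We may assume that $G$ has an edge and that $0\le c\le n$, so that we can ask for a cover of size exactly $c$. We list the edges as $e_1,\dots,e_m$, where each $e_j$ is a two-element subset of $X$. By repeating an edge in this list if necessary, we ensure that $m>n$.

\begin{construction}\label{con:vc}
We define a tournament $H$ on $X\cup Y\cup\{s,t\}$, where $Y=\{y_1,\dots,y_m\}$, as follows.
\begin{itemize}
\item The set $Y\cup\{s,t\}$ induces an acyclic tournament with topological ordering $\langle s,y_1,\dots,y_m,t\rangle$. The arcs inside $X$ are oriented arbitrarily.
\item For each $x\in X$, add the path $(t,x,s)$.
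\item For each $x\in X$ and each $j$, add the arc $(x,y_j)$ if $x\in e_j$, and the arc $(y_j,x)$ otherwise.
\end{itemize}
The budgets are $b(s):=n-c$, \ $b(t):=c$, \ $b(y_j):=c$ for all $j$, and $b(x):=|V(H)|$ for all $x\in X$.
\end{construction}

\begin{definition}
Let $S\subseteq X$. An ordering $\tau$ of $H$ is \emph{$S$-nice} if
\[
S\prec_\tau s\prec_\tau Y\prec_\tau t\prec_\tau X\setminus S .
\]
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,
  box/.style={draw,minimum height=7mm,minimum width=20mm},
  vtx/.style={draw,circle,minimum size=7mm,inner sep=0pt}]
\node[box] (S) at (0,0) {$S$};
\node[vtx] (s) at (2.2,0) {$s$};
\node[box] (Y) at (4.4,0) {$Y$};
\node[vtx] (t) at (6.6,0) {$t$};
\node[box] (Z) at (8.8,0) {$X\setminus S$};
\draw[->,thick] (t.north) to[bend right=25] (S.north);
\draw[->,thick] (Z.north) to[bend right=25] (s.north);
\draw[->,dashed] (Y.240) to[bend left=25] node[below] {$S\setminus e_j$} (S.south);
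\draw[->,dashed] (Z.south) to[bend left=25] node[below] {$e_j\setminus S$} (Y.300);
\end{tikzpicture}
\caption{Backward arcs of an $S$-nice ordering, apart from those inside $X$ or inside $Y$. A solid arrow stands for all arcs between its ends. A dashed arrow is labelled with the vertices of $X$ that it joins to $y_j$.}
\label{fig:nice}
\end{figure}

Consider an $S$-nice ordering $\tau$ (see Figure~\ref{fig:nice}). The backward arcs at $s$ are those coming from $X\setminus S$, and the backward arcs at $t$ are those going to $S$. Hence
\begin{equation}\label{eq:st}
d_\tau(s)=n-|S| \qquad\text{and}\qquad d_\tau(t)=|S|.
\end{equation}
The arc between $y_j$ and $x\in X$ is backward exactly when $x\in S\setminus e_j$ or $x\in e_j\setminus S$. So the number of backward arcs between $y_j$ and $X$ is
\begin{equation}\label{eq:y}
|S|+2-2\,|S\cap e_j|.
\end{equation}

\begin{lemma}\label{lem:nice}
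Every ordering $\tau$ of $H$ that respects $b$ is $S$-nice for some $S\subseteq X$.
\end{lemma}

\begin{proof}
The budgets give $d_\tau(s)+d_\tau(t)\le n$. Since there are $m>n$ paths $(s,y_j,t)$, Observation~\ref{obs:paths} yields $s\prec_\tau t$. By the same observation, each of the $n$ paths $(t,x,s)$ now contains a backward arc. These $n$ arcs exhaust the budgets of $s$ and $t$. Therefore each path $(t,x,s)$ has exactly one backward arc, and all arcs $(s,y_j)$ and $(y_j,t)$ are forward. The first fact says that no vertex of $X$ lies between $s$ and $t$, and the second says that every vertex of $Y$ does. We take for $S$ the set of vertices of $X$ that precede $s$.
\end{proof}

\begin{theorem}[Davot, Isenmann, Roy and Thiebaut~\cite{DIRT}]\label{th:main}
It is NP-complete to decide, for a given tournament $T$ and integer $k$, whether some ordering $\sigma$ satisfies $\Delta_\sigma(T)\le k$. In particular, it is NP-hard to find such an ordering when there is one.
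\end{theorem}

\begin{proof}
The problem is in NP, an ordering being a certificate. Given $(G,c)$, apply Construction~\ref{con:vc} and then Construction~\ref{con:budget}. In polynomial time, we get the integer $k=n+m+2$ and a tournament $T$ of order $4k+1$. By Lemma~\ref{lem:budget}, it suffices to show that $G$ has a vertex cover of size $c$ if and only if some ordering of $H$ respects $b$.

Let $S$ be a vertex cover of size $c$, and take an $S$-nice ordering in which $Y$ appears as $\langle y_1,\dots,y_m\rangle$. The vertices of $X$ are unconstrained, and $s$ and $t$ are within their budgets by~\eqref{eq:st}. All backward arcs at $y_j$ have their other end in $X$. Since $S\cap e_j\neq\emptyset$, there are at most $c$ of them by~\eqref{eq:y}. So the ordering respects $b$.

Conversely, let $\tau$ be an ordering that respects $b$. By Lemma~\ref{lem:nice}, it is $S$-nice for some $S\subseteq X$. By~\eqref{eq:st}, the budgets of $s$ and $t$ force $|S|=c$. By~\eqref{eq:y}, the budget of $y_j$ then gives $c+2-2|S\cap e_j|\le c$, that is, $S\cap e_j\ne\emptyset$. As this holds for every $j$, the set $S$ is a vertex cover of size $c$.
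\end{proof}

\subsection{A lower bound for exact algorithms}\label{sec:eth}

The construction of~\cite{DIRT}, as stated there, has a number of vertices at least cubic in the size of the formula, whereas ours is linear in the size of the graph. We combine this with the following known fact: unless the Exponential Time Hypothesis (ETH) fails, \textsc{Vertex Cover} cannot be solved in time $2^{o(|V(G)|+|E(G)|)}$ (see~\cite{IPZ} and~\cite[Chapter~14]{PA}).

\begin{corollary}
Unless the ETH fails, the degreewidth of a tournament of order $N$ cannot be computed in time $2^{o(N)}$.
\end{corollary}

\begin{proof}
We can take $m=\max\{|E(G)|,\,n+1\}$ in Construction~\ref{con:vc}. The tournament in the proof of Theorem~\ref{th:main} then has order $4(n+m+2)+1=O(|V(G)|+|E(G)|)$.
\end{proof}

\section{Conclusion}

We proved that degreewidth is NP-complete on tournaments by first allowing individual budgets and then encoding \textsc{Vertex Cover}. Lemma~\ref{lem:budget} does not depend on the source problem and may be useful in other reductions.

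Davot \textit{et al.}~\cite{DIRT} asked whether degreewidth admits a PTAS. Our reduction does not address this question. Indeed, for any set $S$ of size $c$, cover or not, the $S$-nice ordering used above exceeds no budget by more than two, so all our instances satisfy $\Delta(T)\le k+2$. Can the edge vertices be replaced by constraints that create a gap proportional to $k$?

\end{document}
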